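\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\dd}{\mathrm d}
\newcommand{\q}{\mathbf q}
\newcommand{\vv}{\mathbf v}
\newcommand{\vh}{\hat{\mathbf v}}
\newcommand{\rh}{\hat{\mathbf r}}

\begin{document}

\title[Electrodynamic Two-Body Problem at High Energy]{Electrodynamic Two-Body Problem\\ for High-Energy Scattering\\ in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fokker-Schwarzschild-Tetrode (FST) equations describe point charges that act on each other along light cones. On a straight line, their solution theory uses that the force has a sign and contains no accelerations. Both properties fail in three dimensions. We study two identical charges in $3+1$ space-time dimensions with a large incoming Lorentz factor $\gamma$, without assuming that the interaction is weak. Measuring the impact parameter $b$ in units of half the classical radius, we prove: 1) For $\gamma^{-3/2}\le b\le1-\delta$ there are global solutions in which the charges are scattered backwards, and their trajectories approach explicit polygons; 2) Global solutions exist for all asymptotic data with $b\ge\gamma^{-3/2}$, hence for every nonzero angular momentum once the energy is high enough; 3) For $\delta\le b\le1-\delta$, at least three global solutions share the same data. The results also hold for Newtonian Cauchy data at large separation.
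\end{abstract}

\maketitle

\section{Introduction and Main Results}

The electrodynamics of Schwarzschild, Tetrode and Fokker \cite{Schwarzschild,Tetrode,Fokker}, developed further by Wheeler and Feynman \cite{WF}, has neither an independent field nor self-interaction. Each charge feels half the retarded plus half the advanced Li\'enard-Wiechert field of the others. Consider two identical charges with world lines $z_i$, proper times $\tau_i$, four-velocities $u_i$ and four-accelerations $a_i$. We use the signature $(+,-,-,-)$ and Gaussian units with $c=m=1$ and squared charge $2$, so that the unit of length is half the classical radius. The FST equations are
\begin{equation}\label{FST}
 a_i=\sum_\pm F_{j\pm}(z_i)\,u_i\quad(j\ne i),\qquad
 F_{j\pm}(x)=\frac{R\wedge\big((1-R\cdot a_j)u_j+(R\cdot u_j)a_j\big)}{|R\cdot u_j|^3}.
\end{equation}
Here $(A\wedge B)u=A(B\cdot u)-B(A\cdot u)$ and $R=x-z_j$, and $z_j,u_j,a_j$ are taken where the $j$-th world line meets the forward ($+$) or backward ($-$) light cone of $x$. The delays are state-dependent, unbounded and of both signs, and they occur in the highest derivatives.

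Most rigorous results concern like charges on a straight line, where the accelerations drop out of the force. Driver \cite{Driver} proved existence and uniqueness of mirror symmetric solutions starting at rest at a large distance. Bauer \cite{Bauer} proved global existence for all asymptotic data; see also \cite{BDDH}. Deckert and Hinrichs \cite{DH} obtained a priori estimates and solutions on a half-line from data at finite times, and asked which data single out a solution. Numerical work on the line \cite{AB,KNU} indicates that asymptotic data fail to do so at high speed. In three dimensions one has Schild's circular orbits \cite{Schild}, existence on finite time intervals for extended charges \cite{BDD}, and numerical studies of bound motion \cite{ND}.

Here we construct global non-collinear scattering solutions, including the regime in which the interaction is strong. We work in the center-of-momentum frame. A \emph{scattering solution} is a function $\q\in C^2(\mathbb R,\mathbb R^3\setminus\{0\})$ with $\|\dot\q\|_\infty<1$ such that the world lines $(t,\pm\q(t))$ satisfy \eqref{FST} at all times and such that $\dot\q$ and $\q\times\dot\q$ converge as $t\to\pm\infty$. Given $\q_0,\vv_0\in\mathbb R^3$ with $0<|\vv_0|<1$, define the Lorentz factor and the impact parameter by
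\[
 \gamma=(1-|\vv_0|^2)^{-1/2},\qquad b=2|\q_0\times\vv_0|/|\vv_0| .
\]
By \emph{data} we mean either the asymptotic data
\begin{equation}\label{asym}
 \lim_{t\to-\infty}\dot\q(t)=\vv_0,\qquad \lim_{t\to-\infty}\q(t)\times\dot\q(t)=\q_0\times\vv_0,
\end{equation}
or the Newtonian Cauchy data
\begin{equation}\label{cauchy}
 \q(0)=\q_0,\qquad\dot\q(0)=\vv_0,\qquad\text{where } |\q_0|\ge\max(\gamma^4,b).
\end{equation}
Every theorem below holds for both kinds. The first one shows that fast charges can be thrown back at impact parameters which do not shrink with the energy.

\begin{theorem}[Backscattering]\label{thm:back}
For every $\delta\in\,]0,\frac14]$ there is a $\gamma_0$ such that the following holds for all data with $\gamma\ge\gamma_0$.
\begin{enumerate}
\item[a)] If $\gamma^{-3/2}\le b\le1-\delta$, there is a scattering solution $\q_-$ with these data. If $\delta\le b\le1-\delta$, there is another one, $\q_+$.
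\item[b)] These solutions are planar and have deflection angle $\pi-O(1/\gamma)$. Define $v_\pm>0$ by $v_\pm^2=\frac12(1\pm\sqrt{1-b^2})$. After a rotation and a time translation, the difference between $\q_\pm$ and the polygon
\begin{equation}\label{polygon}
 t\mapsto\begin{cases}(v_\mp,\;v_\pm t,\;0)&\text{for }|t|\le v_\mp,\\
 (|t|,\;\frac b2\operatorname{sgn}t,\;0)&\text{for }|t|\ge v_\mp\end{cases}
\end{equation}
tends to zero as $\gamma\to\infty$, uniformly in the data and on bounded time intervals. The minimal distance of the charges is $2v_\mp+o(1)$.
\item[c)] During the collision the Lorentz factor exceeds $c_\delta\gamma^2/b^2$, where $c_\delta>0$.
\end{enumerate}
\end{theorem}

By c), each charge temporarily has a kinetic energy far above the total incoming energy. Larger impact parameters can be reached by weakly deflected solutions, and together the two families give our existence result.

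\begin{theorem}[Global Existence]\label{thm:ex}
There is a $\gamma_0$ such that for all data with $\gamma\ge\gamma_0$ and $b\ge\gamma^{-3/2}$ the FST equations have a scattering solution.
\end{theorem}

The incoming angular momentum is $J=\gamma|\vv_0|b$, and an expansion about free motion at high energy is an expansion in $1/J$. Theorem~\ref{thm:ex} covers all $J\ge\gamma^{-1/2}$. Since the two families overlap, we also obtain a negative answer to the question of uniqueness.

\begin{theorem}[Non-Uniqueness]\label{thm:non}
For every $\delta\in\,]0,\frac14]$ there is a $\gamma_0$ such that all data with $\gamma\ge\gamma_0$ and $\delta\le b\le1-\delta$ are shared by at least three scattering solutions, no two of which are related by a rotation and a time translation. One has deflection angle $O(1/\gamma)$ and two have deflection angle $\pi-O(1/\gamma)$.
\end{theorem}

\begin{remark}
The theorems do not cover moderate energies, unequal masses, or the window $0<b<\gamma^{-3/2}$. Asymptotic data with $b=0$ are covered by \cite{Bauer,BDDH}. We do not claim that the solutions found here are the only ones.
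\end{remark}

The proof builds on three earlier ideas. If one charge feels only the advanced and the other only the retarded field, the equations become an integrable ordinary differential equation. This model is due to Staruszkiewicz and to Rudd and Hill \cite{Star,RH}; for three dimensions see \cite{Kunzle,DST}. Hill \cite{Hill} described a polygonal high-energy limit on the line, which is obtained formally by gluing two solutions of that model \cite[Appendix B]{KNU}. It is the case $b=0$ of the polygon for $\q_-$. Finally, as in \cite{Bauer,DH}, we use a topological fixed point theorem. The new difficulty in three dimensions is that the linear system for the accelerations becomes almost singular during the collision: on $\q_-$ its determinant drops to the order $b^2/\gamma$. Proposition~\ref{prop:core} controls the passage through this region under external forces.

\section{Proof of Theorem~\ref{thm:back}}

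All motions take place in a plane, and we use coordinates $(t,x,y)$. We put $\Gamma=2\gamma$. The symbols $\lesssim$, $\asymp$, $O$, $o$ refer to $\Gamma\to\infty$ and are uniform in everything except $\delta$ and the constant $K$ introduced below. Equations \eqref{FST} are invariant under
\[
 S(t,x,y)=(t,-x,-y),\qquad T(t,x,y)=(-t,x,-y),\qquad I=ST .
\]
Let $r_0=\infty$ in case \eqref{asym} and $r_0=|\q_0|$ in case \eqref{cauchy}. Our world lines will be invariant under $T$ or $I$. It therefore suffices to arrange the values $\gamma$ and $b$ at the time $t_3\in\,]0,\infty]$ at which $|\q|=r_0$. A rotation and a time translation then produce the given data.

For a trajectory with nonzero velocity we write $\dot\q=v\vh$ with $v=\tanh\chi$ and $\vh=(\cos\theta,\sin\theta)$, and set
\begin{equation}\label{shj}
 s=\q\cdot\vh,\quad h=\q\cdot\vh^\perp,\quad j=s-vt,\quad
 \dd\nu=|\dd\chi|+(|t|+\Gamma^{1/2})|\dd\theta| .
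\end{equation}
The impact parameter is $2|h|$, and
\begin{equation}\label{dshj}
 \dd s=v\,\dd t+h\,\dd\theta,\qquad \dd h=-s\,\dd\theta,\qquad \dd j=h\,\dd\theta-t\,\dd v .
\end{equation}
In the rest frame, the components of $\dd u$ along and across the direction of motion are $\dd\chi$ and $\sinh\chi\,\dd\theta$.

For $t\ge0$, the first world line will consist of a \emph{core}, which solves the integrable model with small external forces, and an almost straight \emph{tail}. The external forces and the acceleration of the tail are the unknowns in the following fixed point lemma. It requires smallness only in $L^1$; the constant $N$ may depend on $\Gamma$ arbitrarily.

\begin{lemma}\label{lem:fix}
Let $\mathcal T$ be a disjoint union of finitely many closed intervals of $[0,\infty[$, let $\mathcal B$ be the closed unit ball of $L^1(\mathcal T,\mathbb R^n)$, and let $\mathcal P$ be a compact box of parameters. Consider $\Psi:\mathcal P\times\mathcal B\to\mathcal P$ and
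\[
 \Phi(\pi,k)=k_0+\sum_iM_i\,(k\circ\varphi_i)\,|\varphi_i'| .
\]
The sum is finite, $\varphi_i$ is a $C^1$ diffeomorphism from an interval $\mathcal T_i\subset\mathcal T$ onto an interval in $\mathcal T$, the matrix $M_i$ vanishes off $\mathcal T_i$, and $k_0,M_i,\varphi_i,\mathcal T_i$ may depend on $(\pi,k)$. Assume:
\begin{enumerate}
\item[(i)] $\|k_0\|_1\le\frac12$ and $\sum_i\|M_i\|_\infty\le\frac14$.
\item[(ii)] $|k_0(t)|\le N(1+t)^{-2}$, $|\varphi_i'|\le N$ and $1+t\le N(1+\varphi_i(t))$ for a constant $N\ge1$.
\item[(iii)] If $\pi$ converges and $k$ converges weakly, then $\Psi$ and the end points of $\mathcal T_i$ converge, and $k_0,M_i,\varphi_i$ converge locally uniformly off finitely many points, all to their values at the limit.
\end{enumerate}
Then $(\Psi,\Phi)$ has a fixed point.
\end{lemma}
\begin{proof}
Choose $p>1$ with $N^{3(p-1)/p}\le2$ and put $\|k\|_*^p=\int|k|^p(1+t)^{2p-2}\dd t$. Substitution gives $\|\Phi\|_1\le\frac34$ and $\|\Phi\|_*\le C+\frac12\|k\|_*$ for some $C$. Hence $\Phi$ preserves the closed convex set $\{k\in\mathcal B:\|k\|_*\le2C\}$. By H\"older's inequality and the Dunford-Pettis theorem this set is weakly compact, and it is weakly metrizable since $L^1$ is separable.

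For continuous $\psi$ with compact support,
\[
 \int\psi M_i(k\circ\varphi_i)|\varphi_i'|=\int\big((\psi M_i)\circ\varphi_i^{-1}\big)k .
\]
Along a sequence as in (iii), the first factor on the right converges boundedly almost everywhere and the second weakly, so the integral converges. Thus the map is weakly continuous on our set, and the Schauder-Tychonoff theorem applies.
\end{proof}

We also use $\Psi$ to solve scalar equations. To a parameter $\pi_l\in[\pi_-,\pi_+]$ we attach a \emph{defect} $\mathcal D_l$ and let $\Psi_l$ be the point of $[\pi_-,\pi_+]$ nearest to $\pi_l-\mathcal D_l$. At a fixed point $\mathcal D_l=0$, provided that $\pi_l=\pi_\pm$ would imply $\pm\mathcal D_l>0$ there.

Next we write the forces in adapted variables. A \emph{link} is a pair of points $z,\tilde z$ on different world lines such that $R=\tilde z-z$ is null and future directed. A tilde marks the later end. Choose $L,E$ with $L\cdot L=L\cdot E=R\cdot E=0$, $L\cdot R=1$, $E\cdot E=-1$ and $\det(L,R,E)=1$. With $\alpha=R\cdot u$ and $\beta=R\cdot\tilde u$, write
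\begin{equation}\label{U}
\begin{split}
 U&:=u/\alpha=L+\omega E+\tfrac12(\alpha^{-2}+\omega^2)R,\\
 \tilde U&:=\tilde u/\beta=L+\tilde\omega E+\tfrac12(\beta^{-2}+\tilde\omega^2)R .
\end{split}
\end{equation}
The number $w=\tilde\omega-\omega=\det(U,R,\tilde U)$ does not depend on the choice of $L,E$. The vectors $n=R/\alpha-u$ and $e=E+\omega R$ form an orthonormal basis of $u^\perp$, and we write $a=a_nn+a_ee$. Likewise $\tilde n=R/\beta-\tilde u$ and $\tilde e=E+\tilde\omega R$. By \eqref{FST}, the advanced field at $z$ and the retarded field at $\tilde z$ are
\begin{equation}\label{fields}
 -\beta^{-2}R\wedge(\tilde U-\tilde a_eE)\qquad\text{and}\qquad\alpha^{-2}R\wedge(U+a_eE).
\end{equation}
They exert the forces
\begin{equation}\label{forces}
 f=\beta^{-2}\big(-n+\alpha(w-\tilde a_e)e\big),\qquad
 \tilde f=\alpha^{-2}\big(\tilde n+\beta(w-a_e)\tilde e\big).
\end{equation}
We call the terms containing accelerations the \emph{radiation part} and the rest the \emph{Coulomb part}. As the link moves along the world lines, $\dd\sigma:=\alpha\,\dd\tau=\beta\,\dd\tilde\tau$. Put
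\begin{gather*}
 D=\alpha\beta-1,\qquad\Sigma=\alpha+\beta+2,\qquad\ell=Dw,\qquad
 2\Omega=w^2+(1+2/\alpha)\beta^{-2}-\alpha^{-2},\\
 P=u+\tilde u+U+\tilde U-(U\cdot\tilde U)R,\qquad\Pi=-P\cdot E .
\end{gather*}
The next lemma contains the known conservation laws of the integrable model, with external forces added.

\begin{lemma}\label{lem:link}
One has
\begin{gather}
 P\cdot R=\Sigma,\qquad\Sigma\omega=\Pi-(\beta+1)w,\qquad\Sigma\tilde\omega=\Pi+(\alpha+1)w,\label{omega}\\
 P\cdot P=\frac{\alpha+2}\beta+\frac{\beta+2}\alpha+2+\frac{\ell^2}D.\label{shell}
\end{gather}
If $D\neq0$, the equations $a=f+g$, $\tilde a=\tilde f+\tilde g$ with given $g\perp u$, $\tilde g\perp\tilde u$ determine $a$ and $\tilde a$. With $\dd p=g\,\dd\tau$ and $\dd\tilde p=\tilde g\,\dd\tilde\tau$, they imply
\begin{equation}\label{evol}
\begin{split}
 \dd P&=\dd p+\dd\tilde p,\qquad\qquad\dd\alpha=\alpha\Omega\,\dd\sigma+R\cdot\dd p,\\
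 \dd D&=\Big(\frac{\alpha+1}\beta-\frac{\beta+1}\alpha\Big)\dd\sigma+\beta R\cdot\dd p+\alpha R\cdot\dd\tilde p,\\
 \dd\ell&=\Big((\beta+1)E+\frac{(\beta+1)\Pi+\ell}\Sigma R\Big)\cdot\dd p
 -\Big((\alpha+1)E+\frac{(\alpha+1)\Pi-\ell}\Sigma R\Big)\cdot\dd\tilde p .
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{U}, $U\cdot\tilde U=\frac12(\alpha^{-2}+\beta^{-2}+w^2)$, $\Pi=(\alpha+1)\omega+(\beta+1)\tilde\omega$ and
\[
 P=\Sigma L+\Pi E+\tfrac12\big(\alpha^{-1}+\beta^{-1}+(\alpha+1)\omega^2+(\beta+1)\tilde\omega^2-w^2\big)R .
\]
This gives \eqref{omega}. It also gives \eqref{shell}, because
\[
 \Sigma\big((\alpha+1)\omega^2+(\beta+1)\tilde\omega^2\big)-\Pi^2=(\alpha+1)(\beta+1)w^2 .
\]
Let a prime denote $\dd/\dd\sigma$ and put $c=\frac12(w^2+\beta^{-2}-\alpha^{-2})$, $\tilde c=w^2-c$. Then $R'=\tilde U-U=we+cR$. Hence $\alpha'=c\alpha-a_n$, $\beta'=-\tilde c\beta-\tilde a_n$ and
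\[
 U'=\alpha^{-3}a_nR+\alpha^{-2}a_ee-cU,\qquad
 \tilde U'=\beta^{-3}\tilde a_nR+\beta^{-2}\tilde a_e\tilde e+\tilde c\tilde U .
\]
With $X=(w-a_e)/\alpha^2$ and $Y=(w-\tilde a_e)/\beta^2$, these formulas and $\tilde e=e+wR$ yield $w'=X-Y$ and
\[
 \big(U+\tilde U-(U\cdot\tilde U)R\big)'=\alpha^{-2}\tilde U-\beta^{-2}U-Ye-X\tilde e=-f/\alpha-\tilde f/\beta .
\]
This is the equation for $P$. Those for $\alpha$ and $D$ follow from $a_n=-\beta^{-2}+g_n$ and $\tilde a_n=\alpha^{-2}+\tilde g_n$. The remaining components of the equations of motion are
\[
 \alpha X+Y=(w-g_e)/\alpha,\qquad X+\beta Y=(w-\tilde g_e)/\beta .
\]
This system has determinant $D$, and it gives
\[
 Dw'=(\beta+1)(w-g_e)/\alpha-(\alpha+1)(w-\tilde g_e)/\beta .
\]
Adding $wD'$ we find $\dd\ell=((\beta+1)e+\beta wR)\cdot\dd p-((\alpha+1)\tilde e-\alpha wR)\cdot\dd\tilde p$, which is the claim by \eqref{omega}.
\end{proof}

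We now define the core. We use components $(V^+,V^-,V^y)$ with $V^\pm=V^t\pm V^x$ and the frame
\[
 R=2r(1,\vartheta^2,\vartheta),\qquad L=(0,1/r,0),\qquad E=(0,2\vartheta,1).
\]
From \eqref{U} we obtain
\begin{equation}\label{kin}
 \frac{\dd\vartheta}{\dd\sigma}=\frac w{2r},\quad
 \frac{\dd z^+}{\dd\sigma}=r(\alpha^{-2}+\omega^2),\quad
 \frac{\dd z^-}{\dd\sigma}\le\frac2r+2\vartheta^2\frac{\dd z^+}{\dd\sigma},\quad
 u^y=\alpha\omega+\vartheta u^+ ,
\end{equation}
and the analogous formulas for $\tilde z$. Let $\ell_1=8/\delta$ and take parameters
\[
 \ell_0\in[\Gamma^{-3/2},\ell_1],\qquad\mu\in[\tfrac12,\ell_1],\qquad G\in[\tfrac12\Gamma,2\Gamma],\qquad y_0\in[-2,2].
\]
Define $\alpha_0>1$ by $4+4/\alpha_0+\ell_0^2/(\alpha_0^2-1)=\mu G$, so that $\alpha_0=1+O(1/\Gamma)$. The initial state is
\begin{gather*}
 r=(2\alpha_0+2)/\mu,\qquad z=(-r,0,y_0),\qquad\tilde z=(r,0,y_0),\\
 \alpha=\beta=\alpha_0,\qquad\tilde\omega=-\omega=\ell_0/(2\alpha_0^2-2).
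\end{gather*}
It has $P=(G,\mu,0)$ and $\ell=\ell_0$, and it is symmetric: $\tilde z=Iz$ and $\tilde u=-Iu$. As independent variable we use $\lambda\in[0,\lambda_1]$, where $\dd\lambda=\Omega\,\dd\sigma$ and $\lambda_1=\frac{17}8\log\Gamma$. The external forces are prescribed by antisymmetric tensors $F(\lambda),\tilde F(\lambda)$:
\begin{equation}\label{ext}
\begin{gathered}
 \dd p=F\frac u{u^t}\,\dd\lambda,\qquad\dd\tilde p=\tilde F\frac{\tilde u}{\tilde u^t}\,\dd\lambda,\\
 \dd m:=(|F|+e^\lambda|\tilde F|)\,\dd\lambda,\qquad\int\dd m\le\varepsilon:=\Gamma^{-7/4}.
\end{gathered}
\end{equation}
The norms are Euclidean. On $\{D>0,\Omega>0\}$ this is an ordinary differential equation which is smooth in the state and affine in $(F,\tilde F)$. For a function of the state we split $\dd=\dd_0+\dd_1$, where $\dd_1$ is the part linear in $(F,\tilde F)$. Put $t_1=\Gamma^{9/5}$ and $\tau_*=2/(\mu^2+1+\ell_0^2/4)$.

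\begin{proposition}\label{prop:core}
For large $\Gamma$ the solution exists on $[0,\lambda_1]$ and stays in a compact subset of the state space that depends only on $\Gamma$ and $\delta$. The point $z$ reaches $t=0$ at a value $\lambda_*$ with $e^{\lambda_*}\asymp\Gamma^2$. The arcs $Iz$ and $\tilde z$, $0\le\lambda\le\lambda_*$, form a $C^1$ world line $W$ over $0\le t\le t_*$, where $t_*\asymp\Gamma^2$. Denote its velocity by $\vv$. Then:
\begin{enumerate}
\item[a)] $1+t\asymp1$ on the first arc and $1+t\asymp e^\lambda$ on the second. On $W$ one has $x\asymp1+t$, $|y|\lesssim1+t/\Gamma$ and $1+v_x\gtrsim1$.
\item[b)] On both arcs, $\int|\dd_0\vv|\lesssim\Gamma^{1/4}$ and $|\dd_1\vv|\lesssim\Gamma^2\dd m$.
\item[c)] For $\Gamma\le e^\lambda$,
\[
 u^-=\mu+o(1),\qquad u^+=(1+\ell_0^2/4)/\mu+o(1),\qquad u^y=-(1+o(1))\ell_0/2 .
\]
Moreover, $z^y(\lambda_*)=y_0-\tau_*\ell_0/2+o(1)$.
\item[d)] For $t_1\le t\le t_*$, the curve $W$ has $e^\chi=(1+o(1))G$, $|\theta|\lesssim1/\Gamma$, $|h|\lesssim1$ and $t-s\asymp t/\Gamma^2$. If $z^y(\lambda_*)=0$, then $2h(t_*)=(1+o(1))\tau_*\ell_0$.
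\item[e)] $u^+,\tilde u^+\gtrsim1+w^2\gtrsim\Gamma^{-3/2}/\min(D,1)$, and $w\asymp\Gamma/\ell_0$ at $\lambda=0$.
\end{enumerate}
\end{proposition}

The idea is to read off the small quantity $D$ from \eqref{shell}, since its differential equation is too sensitive to the external forces.

\begin{proof}
\textbf{Step 1 (a priori bounds).} We work on the largest interval on which the solution exists and
\begin{equation}\label{boot}
 \alpha\ge\tfrac12,\qquad\beta\le2\alpha,\qquad|\ell|\le2\ell_1,\qquad|\vartheta|\le2\ell_1/\Gamma .
\end{equation}
There $P=(G,\mu,0)+O(\varepsilon)$, so that
\begin{equation}\label{Sr}
 \Sigma/r=P^--2\vartheta P^y+\vartheta^2P^+=\mu+o(1),\qquad\Pi=P^y-\vartheta P^+=O(1),
\end{equation}
and $r\asymp\alpha$. Now \eqref{evol} and \eqref{shell} give
\begin{equation}\label{shell2}
 \alpha=(1+o(1))e^\lambda,\qquad|\dd\ell|\lesssim(1+\beta)\,\dd m,\qquad
 \frac{\alpha+2}\beta+\frac{\ell^2}D=\mu G+O(1).
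\end{equation}
Below, ranges of $\alpha$ are understood as ranges of $e^\lambda$. If $D\ge\frac1{10}$, then $\beta=(1+o(1))(\alpha+2)/(\mu G)$. Otherwise $1<\alpha\beta<\frac{11}{10}$. In both cases $\beta\gtrsim\alpha/\Gamma$. Therefore
\begin{equation}\label{beta}
 \beta\asymp\frac1\alpha+\frac\alpha\Gamma,\qquad\beta\le\tfrac32\alpha,\qquad
 \ell=\ell_0+O\big(\varepsilon(1+\alpha/\Gamma)\big).
\end{equation}
This improves the first three bounds in \eqref{boot}. It also shows $\ell=(1+o(1))\ell_0$ for $\alpha\le\Gamma$, a range which includes all points with $D\le1$. From \eqref{shell2} and $\ell^2/D=\ell w$ we get
\begin{equation}\label{Om}
 D\gtrsim\ell_0^2/\Gamma,\qquad\Omega\asymp w^2+\beta^{-2}\gtrsim\Gamma^2/\alpha^2 .
\end{equation}

\textbf{Step 2 (variation of $D$).} Regard the right-hand side of \eqref{shell} as a function $H(\alpha,D,\ell)$. Then
\[
 \alpha H_\alpha=2\Big(\frac{\alpha+1}\beta-\frac{\beta+1}\alpha\Big)=O(\Gamma),
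\]
and, by \eqref{shell2},
\[
 -DH_D=\frac D{D+1}\Big(\frac{\alpha+2}\beta-\frac\beta\alpha\Big)+\frac{\ell^2}D
 =\frac{(\mu G+O(1))D+\ell^2/D}{D+1}.
\]
This is $\gtrsim\ell_0\Gamma^{1/2}+\ell^2/D$ if $D\le1$, and $\gtrsim\Gamma$ if $D\ge1$. We apply $\dd_1$ to $H=P\cdot P$ and use $|\dd_1\log\alpha|\lesssim\dd m$, $|\dd(P\cdot P)|\lesssim\Gamma\dd m$ and \eqref{shell2}. The result is
\begin{equation}\label{d1D}
 |\dd_1\log D|\lesssim\Gamma^{1/2}\ell_0^{-1}\dd m\le\Gamma^2\dd m .
\end{equation}
Applying $\dd_0$ gives $\dd_0\log D=\alpha H_\alpha(-DH_D)^{-1}\dd\lambda$. This is negative only if $\alpha<\beta$. In that case $\alpha H_\alpha=O(1)$ and $-DH_D\gtrsim\Gamma$, so $\dd_0\log D\ge-\dd\lambda$ everywhere. Since $|\log D|\lesssim\log\Gamma$ and $\Gamma^2\varepsilon=\Gamma^{1/4}$, we conclude that
\begin{equation}\label{d0D}
 \int|\dd_0\log D|\lesssim\Gamma^{1/4}.
\end{equation}

\textbf{Step 3 (rotation of the link).} For $\alpha\le\Gamma^{9/20}$ we have $(\alpha+2)/\beta=o(\Gamma)$. Hence, up to factors $1+o(1)$,
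\[
 w=\frac{\mu G}{\ell_0},\quad\beta=\frac1\alpha,\quad2\Omega=w^2,\quad
 r=\frac{(\alpha+1)^2}{\mu\alpha},\quad\omega=-\frac w{\alpha+1},
\]
and \eqref{kin} becomes
\begin{equation}\label{spike}
 \frac{\dd\vartheta}{\dd\lambda}=(1+o(1))\frac{\ell_0}G\frac\alpha{(\alpha+1)^2},\qquad
 \frac{\dd z^+}{\dd\lambda}=(1+o(1))\frac2{\mu\alpha}.
\end{equation}
For $\alpha\ge\Gamma^{9/20}$ we have $\dd_0D\asymp(\alpha/\beta)\dd\sigma$. With \eqref{beta} this gives
\[
 |\dd\vartheta|\lesssim|\ell|\beta\alpha^{-2}\,\dd_0\log D\lesssim\ell_0\Gamma^{-27/20}\,\dd_0\log D ,
\]
whose integral is $o(\ell_0/\Gamma)$ by \eqref{d0D}. Consequently $\int|\dd\vartheta|\le(1+o(1))\ell_0/(2G)$, which improves the last bound in \eqref{boot}. Together with \eqref{Om}, this proves existence on $[0,\lambda_1]$ and the compactness assertion. Furthermore,
\begin{equation}\label{Pi}
 \vartheta=(1+o(1))\frac{\ell_0}{2G},\qquad\Pi=-(1+o(1))\frac{\ell_0}2\qquad\text{for }\alpha\ge\Gamma^{9/20}.
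\end{equation}

\textbf{Step 4 (velocities).} The three-velocity belonging to $u$ is
\[
 (1-|\zeta|^2,\,2\operatorname{Re}\zeta)/(1+|\zeta|^2),\qquad\zeta=(u^y+i)/u^+,
\]
and likewise for $\tilde u$. By \eqref{omega} and \eqref{kin},
\begin{align*}
 \zeta&=\vartheta+\Sigma/(r\Lambda),&\Lambda&=\Pi-(\beta+1)w-i\Sigma/\alpha,\\
 \tilde\zeta&=\vartheta+\Sigma/(r\tilde\Lambda),&\tilde\Lambda&=\Pi+(\alpha+1)w-i\Sigma/\beta .
\end{align*}
We have $|\Lambda|\ge1$, and each of the three terms of $\Lambda$ is $O(|\Lambda|)$. The same holds for $\tilde\Lambda$. Thus $\zeta,\tilde\zeta$ are bounded, which gives $1+v_x\gtrsim1$. We differentiate, using \eqref{Sr}, $\beta=(D+1)/\alpha$ and $\dd w=\dd\ell/D-w\,\dd\log D$. The term with $\dd\ell$ is handled by $|\dd\ell/\ell|\lesssim\dd m/\ell_0$ for $\alpha\le\Gamma$ and by $\alpha|\dd\ell|/D\lesssim\dd m$ for $\alpha\ge\Gamma$. We obtain
\begin{align*}
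 |\dd_0\zeta|+|\dd_0\tilde\zeta|&\lesssim\Gamma|\dd\vartheta|+\dd\lambda+|\dd_0\log D|,\\
 |\dd_1\zeta|+|\dd_1\tilde\zeta|&\lesssim\ell_0^{-1}\dd m+|\dd_1\log D| .
\end{align*}
So b) follows from \eqref{d1D} and \eqref{d0D}. Statement e) follows from Step 3, from $u^+=r\alpha|\Lambda|^2/\Sigma^2$ and $\tilde u^+=r\beta|\tilde\Lambda|^2/\Sigma^2$, and from $D(1+w^2)\ge2|\ell|$.

\textbf{Step 5 (positions).} For $\alpha\ge\Gamma$ we have $\beta=(1+o(1))\alpha/(\mu G)$, $(\beta+1)w=o(\ell_0)$ and $2\Omega=(1+o(1))\beta^{-2}$. Then \eqref{omega}, \eqref{kin} and \eqref{Pi} give the formulas for $u$ in c), and
\begin{equation}\label{tau}
 \dd\tau=\frac{\dd\lambda}{\alpha\Omega}=(1+o(1))\frac{2\alpha}{(\mu G)^2}\,\dd\lambda .
\end{equation}
For all $\lambda$, \eqref{kin} and \eqref{Om} yield
\[
 \frac{\dd z^+}{\dd\lambda}\lesssim\frac{(1+\beta)^2}\alpha\lesssim\frac1\alpha+\frac\alpha{\Gamma^2},\qquad
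 0\le z^-\lesssim\frac\alpha{\Gamma^2}.
\]
Since $|\dd z^y|^2\le\dd z^+\dd z^-$, it follows that
\begin{equation}\label{null}
 z^-=o(1),\qquad z^y=y_0+o(1)\qquad\text{for }\alpha\le\Gamma^{3/2}.
\end{equation}
By \eqref{spike}, $z^+$ grows from $-4/\mu+o(1)$ to $-2/\mu+o(1)$ on this range. From there $z$ moves with the almost constant velocity in c), so it reaches $t=0$ after the proper time $\tau_*+o(1)$. By \eqref{tau} this happens when $2\alpha/(\mu G)^2=\tau_*+o(1)$. This proves c) and $e^{\lambda_*}\asymp\Gamma^2$. It also shows $-z^+\ge-z^+(\lambda_*)=z^-(\lambda_*)\asymp1$ on $[0,\lambda_*]$. For $\tilde z=z+R$ we get $\tilde z^+\asymp\alpha$, $\tilde z^-\lesssim\alpha/\Gamma^2$ and $|\tilde z^y-z^y|\lesssim\alpha/\Gamma$. This proves a).

Finally let $\Gamma^{9/5}\lesssim\alpha\lesssim\Gamma^2$. Then $\alpha w=o(\ell_0)$, so $\tilde\omega=-(1+o(1))\ell_0/(2\alpha)$. Therefore $\tilde u^+=(1+o(1))G$, $|\tilde\zeta|\lesssim1/\Gamma$ and
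\[
 \operatorname{Re}\tilde\zeta=\vartheta+(1+o(1))\beta^2\tilde\omega/r=O(\ell_0/\Gamma).
\]
With $\tan\theta=2\operatorname{Re}\tilde\zeta/(1-|\tilde\zeta|^2)$, $\tilde z^x=r+O(1)$ and $\tilde z^y=z^y+2r\vartheta$, we find
\[
 \frac h{\cos\theta}=\tilde z^y-\tilde z^x\tan\theta=z^y+(1+o(1))\frac{\ell_0\alpha}{(\mu G)^2}+O(\ell_0/\Gamma).
\]
Since $z^-\asymp\alpha/\Gamma^2$ by \eqref{tau}, we also have
\[
 (t-s)(t+s)-h^2=\tilde z\cdot\tilde z=2rz^-+O(\alpha/\Gamma)\asymp t^2/\Gamma^2 .
\]
This proves d).
\end{proof}

We turn to the tail. The following definition also serves Section~3. Given $K\ge1$, we call a trajectory with locally absolutely continuous velocity \emph{fast} if $\Gamma/3\le e^\chi\le3\Gamma$, $\int\dd\nu\le K\Gamma^{-1/2}$, and one of the following holds:
\begin{enumerate}
\item[(A)] It is defined on $\mathbb R$, with $\theta(0)=0$, $\q(0)=(0,h_0)$ and $\frac14\le h_0\le\frac34$.
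\item[(B)] It is defined on $[t_1,\infty[$, and at time $t_1$ it has $|\theta|\le K/\Gamma$, $|h|\le K$ and $K^{-1}\le\Gamma^2(t-s)/t\le K$.
\end{enumerate}
By \eqref{dshj}, a fast trajectory has $|\theta|\lesssim1/\Gamma$, and $h$ varies by $o(1)$. Moreover,
\begin{equation}\label{jb}
\begin{aligned}
 &|j|\lesssim\Gamma^{-1}+\Gamma^{-5/2}|t|&&\text{in case (A)},\\
 &|j|\lesssim1+\Gamma^{-5/2}t,\quad t-s\asymp t/\Gamma^2&&\text{in case (B)}.
\end{aligned}
\end{equation}
The \emph{contribution} of a force $f$ to $\dd\chi$, $\dd\theta$ or $\dd\nu$ is the value obtained by setting $\dd u=f\,\dd\tau$.

\begin{lemma}\label{lem:fast}
Let $\q$ be fast, and let $(t,\q(t))$ and $(t',-\q(t'))$ be the ends of a link, in either order. Mark quantities at time $t'$ by a prime, and let $\rho,\rho'$ be the products of $R$ with the four-velocities at the first and the second point. Then
\begin{equation}\label{rho}
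 \rho'\asymp1+\Gamma|t|,\quad\rho\asymp1+\Gamma|t'|,\quad\rho\rho'\gtrsim\Gamma^2,\quad
 \Gamma^{-2}\lesssim\frac\rho{\rho'}\asymp\frac{\dd t'}{\dd t}\lesssim\Gamma^2 .
\end{equation}
The Coulomb part of the force on the first point contributes at most
\begin{equation}\label{coul}
 O\big(\Gamma^{-1}(1+\Gamma|t|)^{-2}+\Gamma^{1/2}(1+\Gamma|t|)^{-3}\big)\dd t
\end{equation}
to $\dd\nu$. In case (A) and for large $\Gamma$, its total contribution is at most $C_0\Gamma^{-1/2}$, with $C_0$ independent of $K$. The radiation part contributes $O(\Gamma^{-1/2})\dd\nu'$ in case (A) and $O(\Gamma^{-2})\dd\nu'$ in case (B).
\end{lemma}
\begin{proof}
The Coulomb part is the force of a charge moving uniformly along the tangent at the second point. At time $t$, the vector from that charge to $\q(t)$ is $\mathbf d=\q(t)+h'\vh'^\perp+(v't+j')\vh'$. With $\Delta=\theta-\theta'$, its components along $\vh'$ and $\vh'^\perp$ are
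\[
 d_\parallel=(vt+j)\cos\Delta-h\sin\Delta+v't+j',\qquad d_\perp=h'+h\cos\Delta+s\sin\Delta ,
\]
and $\rho'^2=d_\perp^2+d_\parallel^2\cosh^2\chi'$. Since $|t-t'|\le e^{\chi'}\rho'$, \eqref{jb} gives
\[
 \Gamma d_\parallel=(2+o(1))\Gamma t+O(1)+O(\Gamma^{-1/2}\rho').
\]
Also $|d_\perp|\lesssim1+|t|/\Gamma$, and $d_\perp\ge\frac13$ if $|t|\le1$. Hence $\rho'\asymp1+\Gamma|t|$, and by symmetry $\rho\asymp1+\Gamma|t'|\lesssim\Gamma^2\rho'$. The relation $\rho\,\dd\tau=\rho'\dd\tau'$ gives $\dd t'/\dd t$.

The bound $\rho\rho'\gtrsim\Gamma^2$ is clear unless both $|t|$ and $|t'|$ are below a small multiple of $\Gamma$. In that case we are in (A), with $|R^y|\ge\frac14$, $|R^+|\lesssim|t|+\Gamma^{-2}|t'|\lesssim\rho'/\Gamma$ and likewise $|R^-|\lesssim\rho/\Gamma$. The bound follows from $R^+R^-=(R^y)^2$.

Next we claim $|\Delta|(|t|+|t'|)\lesssim\Gamma^2$. If $\min(|t|,|t'|)\lesssim\Gamma$, this follows from \eqref{rho} and $|\Delta|\lesssim1/\Gamma$. Otherwise $t$ and $t'$ have the same sign. Indeed, in case (A), \eqref{jb} gives $|\q(t)+\q(0)|\le|s|+O(1/\Gamma)<|t|$ once $|t|/\Gamma$ is large. So $|\Delta|\min(|t|,|t'|)\le\int\dd\nu$, and \eqref{rho} again gives the claim.

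The electric field of the uniformly moving charge is $\mathbf d\cosh\chi'/\rho'^3$. Including its magnetic field, the contributions are
\[
 \cosh\chi\,\dd\chi=\frac{\cosh\chi'}{\rho'^3}\,\mathbf d\cdot\vh\,\dd t,\qquad
 \sinh\chi\,\dd\theta=\frac{\cosh\chi'}{\rho'^3}\,(\mathbf d\cdot\vh^\perp+vv'd_\perp)\,\dd t .
\]
Here $|\mathbf d\cdot\vh|\lesssim\rho'/\Gamma$, and the last bracket equals
\begin{equation}\label{bracket}
 h+h'\cos\Delta+vv'(h'+h\cos\Delta)-\big(v'(1-v^2)t+j'-vv'j\big)\sin\Delta ,
\end{equation}
which is $O(1)$ by the claim. This proves \eqref{coul}.

In case (A), the integral of \eqref{coul} is $o(\Gamma^{-1/2})$, except for the second term on $|t|\le\Gamma^{-7/8}$. There \eqref{rho} gives $\Gamma^{7/8}\lesssim|t'|\lesssim\Gamma^{9/8}$, and $t'$ has a fixed sign. So $\theta'$ and $j'$ vary by $O(\Gamma^{-11/8})$, and
\[
 d_\parallel=\q(t)\cdot\vh'+v't+j'=2t+\text{const}+o(1/\Gamma).
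\]
As $d_\perp\ge\frac13$, the integral of $\rho'^{-3}$ over this range is at most an absolute constant times $1/\Gamma$. The modulus of \eqref{bracket} is at most $4$ there. This yields $C_0$.

By \eqref{forces}, the radiation part produces an impulse along $e$ of size $|a_e'|\dd\tau'/\rho'$, and
\[
 |a_e'|\,\dd\tau'\le|\dd\chi'|+\sinh\chi'\,|\dd\theta'|\lesssim\min(\Gamma^{1/2},1+\Gamma^2/\rho)\,\dd\nu' .
\]
The component of $e$ along the direction of motion has modulus
\[
 |(\q+\q')\cdot\vh^\perp|/\rho\lesssim\rho^{-1}+\Gamma^{-2}.
\]
With \eqref{rho}, the contribution to $\dd\nu$ is therefore at most a constant times
\[
 \big(\Gamma^{-2}+\Gamma^{-1/2}/\rho'\big)\min(\Gamma^{1/2},1+\Gamma^2/\rho)\,\dd\nu' .
\]
The assertions follow from $\rho\rho'\gtrsim\Gamma^2$ and, in case (B), from $\rho,\rho'\ge\Gamma^2$.
\end{proof}

\begin{lemma}\label{lem:mixed}
Let $W$ be a core with velocity $\vv$, and let $Z$ be the world line of a fast trajectory of type (B). The point of $SW$ at time $t$ is the earlier end of a link with later end on $Z$, and
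\[
 \tilde t\asymp\Gamma^2(1+t),\qquad\alpha\asymp\tilde t\,u^t,\qquad\beta\asymp\tilde t/\Gamma,\qquad\dd\tilde t/\dd t\asymp\Gamma^2 .
\]
The advanced field $\mathbb F$ of $Z$ at that point satisfies
\begin{equation}\label{mix1}
 (1+t)|\mathbb F|\,\dd t\lesssim\Gamma^{-2}\big((1+t)^{-1}\dd t+\dd\nu(\tilde t)\big).
\end{equation}
The retarded force of $SW$ makes the following contributions on $Z$:
\begin{equation}\label{mix2}
\begin{split}
 |\dd\chi|&\lesssim\Gamma^{-1}\tilde t^{-2}\dd\tilde t+\tilde t^{-1}|\dd\vv|,\\
 s\,\dd\theta&=\frac1{\sinh\chi}\,\dd\Big(\frac{v_y}{1+v_x}\Big)+O\big(\Gamma^{-2}|\dd\vv|+\Gamma^{-3}\tilde t^{-1}\dd\tilde t\big).
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
The quantities \eqref{shj} refer to $Z$. Let $q_\parallel,q_\perp$ be the components of the position of $W$ along $\vh,\vh^\perp$. By Proposition~\ref{prop:core}~a), $q_\parallel\asymp1+t$ and $|q_\perp|\lesssim1+t/\Gamma$. Since $t_1-s(t_1)=o(1)$, the curve $Z$ starts outside the future of our point, so the link exists. The condition $R\cdot R=0$ reads
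\[
 (\tilde t-s)-(t+q_\parallel)=\frac{(h+q_\perp)^2}{R^t+s+q_\parallel}=o(1+t).
\]
By \eqref{jb}, $\tilde t\asymp\Gamma^2(1+t)$. Write $R=R^t(1,\rh)$. Then $s/R^t=1+O(\Gamma^{-2})$, the angle between $\rh$ and $\vh$ is $O(\Gamma^{-2})$, and $\rh=(1,0)+O(1/\Gamma)$. This gives the estimates for $\alpha$, $\beta$ and $\dd\tilde t/\dd t$. By aberration, $\tilde n$ makes an angle $O(1/\Gamma)$ with the direction of motion in the rest frame of $Z$. In particular, $|\tilde a_e|\dd\tilde\tau\lesssim\Gamma|\dd\theta|+\Gamma^{-1}|\dd\chi|\lesssim\dd\nu/\Gamma$.

In the frame $L=(1,-\rh)/(2R^t)$, $E=(0,\rh^\perp)$ we have
\[
 \omega=-\frac{\vv\cdot\rh^\perp}{R^t(1+\vv\cdot\rh)},\qquad|\omega|+|\tilde\omega|\lesssim1/\tilde t .
\]
So \eqref{fields} gives $|\mathbb F|\lesssim\beta^{-2}(1+R^t|\tilde a_e|)$. As $R^t\dd t\asymp\beta\,\dd\tilde\tau$, this is \eqref{mix1}. By \eqref{forces},
\[
 \tilde f\,\dd\tilde\tau=\alpha^{-2}\dd\tilde\tau\;\tilde n+\alpha^{-1}(w-a_e)\,\dd\tau\;\tilde e .
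\]
Here $\alpha^{-2}\dd\tilde\tau\lesssim\Gamma^{-1}\tilde t^{-2}\dd\tilde t$ and $|w|\dd\tau/\alpha\lesssim\Gamma^{-2}\tilde t^{-2}\dd\tilde t$. Finally, $a_e\dd\tau/\alpha$ is the differential of $\omega$ with respect to $\vv$ at fixed $R$. Projecting along and across the direction of motion gives \eqref{mix2}.
\end{proof}

A fixed point will solve \eqref{FST} only almost everywhere. To improve this we use the light ladders of \cite{KNU}, that is, sequences $(z_n)_{n\in\mathbb Z}$ in which every pair $z_n,z_{n+1}$ is a link. Put $c_n=(\alpha_n\beta_n)^{-1/2}$.

\begin{lemma}\label{lem:reg}
Let two disjoint world lines $(t,\pm\q(t))$ with locally absolutely continuous velocity and $\int|a|\dd\tau<\infty$ solve \eqref{FST} almost everywhere. Suppose that for large $|t|$ they are fast trajectories, up to reflections and a dilation, with $\Gamma$ large. If every light ladder satisfies
\begin{equation}\label{pos}
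 2\sum c_nx_nx_{n+1}<\sum x_n^2\qquad\text{for all nonzero }(x_n)\in l^2(\mathbb Z),
\end{equation}
then $\q\in C^2$ and \eqref{FST} holds everywhere.
\end{lemma}
\begin{proof}
Let the time $t$ of $z_0$ vary in a small interval, so that the arcs swept by the $z_n$ are disjoint. Put $A_n=a_n\,\dd\tau_n/\dd t$, written in a continuous orthonormal basis of $u_n^\perp$. For almost every $t$ we have $A\in l^1$ and $A=A^0(t)+C(t)A$. Here $A^0$ comes from the Coulomb parts, and by \eqref{forces} the operator $C$ is tridiagonal with
\[
 |(CA)_n|\le|A_{n-1}|/\alpha_{n-1}+|A_{n+1}|/\beta_n .
\]
All entries are continuous in $t$.

Let $T_n$ be the time of $z_n$. For large $n$, $T_{n+1}-T_n=|\q(T_n)+\q(T_{n+1})|$ shows that $T_n/T_{n+1}=o(1)$ as $\Gamma\to\infty$. Lemma~\ref{lem:fast} gives $\dd T_{n+1}/\dd T_n\asymp T_{n+1}/T_n\lesssim\Gamma^2$ and $\alpha_n,\beta_n\to\infty$. It also bounds $|A_n^0|$ by a multiple of $T_n^{-2}\dd T_n/\dd t$, which decays geometrically. The same holds as $n\to-\infty$. Hence $A^0(t)$ is continuous in $l^1$, and $C(t)$ is compact and norm continuous.

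Suppose $B=CB$ with $B\in l^1$. As the entries of $C$ tend to zero, $B$ decays faster than any exponential. Then $x_n=|B_n|(\dd\tau_n/\dd t)^{1/2}$ is square summable and obeys $x_n\le c_{n-1}x_{n-1}+c_nx_{n+1}$. By \eqref{pos}, $B=0$. So $1-C(t)$ is invertible, and $A$ agrees almost everywhere with the continuous function $(1-C)^{-1}A^0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:back}]
\textbf{Step 1 (the map).} Choose $K$ larger than the constants in Proposition~\ref{prop:core}~d), which do not depend on $K$. The parameters $\pi$ are $\ell_0,\mu,G,y_0$ and the values of $\chi,\theta,h,s$ at time $t_1$. The latter range over the box given by (B) and $\frac25\Gamma\le e^\chi\le\frac52\Gamma$. We restrict $\ell_0$ to $[\Gamma^{-3/2},2]$ for $\q_-$ and to $[2,\ell_1]$ for $\q_+$. The unknown function is
\[
 k=\Gamma^{7/4}(F,e^\lambda\tilde F)\ \text{ on }[0,\lambda_1],\qquad
 k=\Gamma^{1/2}\big(\dot\chi,(t+\Gamma^{1/2})\dot\theta\big)\ \text{ on }[t_1,\infty[,
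\]
normed by the sum of the norms of its two entries. Every $(\pi,k)\in\mathcal P\times\mathcal B$ determines a core $W$ and a tail $Z$ of type (B). With $t_2=\Gamma^{39/10}$ we define new values as follows.
\begin{itemize}
\item For $\lambda\le\lambda_*$, the new $\tilde F$ is the advanced field of $SZ$ at $\tilde z$ times $\dd\tilde z^t/\dd\lambda$, and the new $F$ is the retarded field of $TZ$ at $z$ times $\dd z^t/\dd\lambda$. Both are zero for $\lambda>\lambda_*$.
\item The new values at time $t_1$, and the new $\dot\chi,\dot\theta$ on $[t_1,t_*]$, are those of $W$.
\item For $t>t_*$, the new $\dot\chi,\dot\theta$ are the contributions on $Z$ of the advanced force of $SZ$ and of a retarded force. For $t>t_2$ this is the force of $SZ$. For $t\le t_2$ it is the force of $SW$, or zero if the backward cone misses $SW$.
\end{itemize}
The retarded point on $SZ$ exists because $t_2\gg\Gamma^2t_1$. The retarded point on $SW$ does not run past $t_*$ because $t_2\ll\Gamma^2t_*$. To the parameters $\mu,y_0,G,\ell_0$ we attach, in this order, the defects
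\[
 (u^--u^+)(\lambda_*),\qquad z^y(\lambda_*),\qquad\cosh\chi(t_3)-\gamma,\qquad\mp(2h(t_3)-b).
\]
The last two refer to $Z$, and the sign is that for $\q_\pm$. Note that $|\q|$ increases on $Z$ and that $t_3>t_2$.

\textbf{Step 2 (the fixed point).} The forces are affine in the accelerations, and the accelerations of $W$ are affine in $(F,\tilde F)$. So the map has the form required in Lemma~\ref{lem:fix}, with the $\varphi_i$ given by links. We check (i).

The field defining the new $F$ is the image under $I$ of the advanced field of $SZ$ at $Iz$. So \eqref{mix1} applies to both tensors, and
\[
 \dd m_{\rm new}\lesssim\Gamma^{-2}\big((1+t)^{-1}\dd t+\dd\nu\big),
\]
summed over the two arcs of $W$. The first term has integral $O(\Gamma^{-2}\log\Gamma)$.

On $[t_1,t_*]$ we have $\alpha\gtrsim\Gamma^{9/5}$, while $u$, $w$ and $\int\dd\tau$ are bounded. By \eqref{forces} and \eqref{ext},
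\[
 \dd\nu_{\rm new}\lesssim\Gamma|\tilde a|\,\dd\tilde\tau\lesssim\alpha^{-2}\dd t+\Gamma\alpha^{-1}\big(\dd\tau+|\dd\vv|+\dd m\big),
\]
where $\vv$ is taken on the first arc. By Proposition~\ref{prop:core}~b), this is a term of integral $O(\Gamma^{-11/20})$ plus $O(\Gamma^{6/5})\dd m$.

For $t>t_*$, the force of $SW$ contributes a term of integral $O(\Gamma^{-3/4})$ plus $O(\Gamma)\dd m$, by \eqref{mix2}. The forces of $SZ$ contribute a term of integral $O(\Gamma^{-4})$ plus $O(\Gamma^{-2})\dd\nu$, by Lemma~\ref{lem:fast}.

In the normalization of $k$, these bounds say that $\|k_0\|_1$ and all $\|M_i\|_\infty$ are $O(\Gamma^{-1/20})$. Condition (ii) follows from \eqref{rho}, \eqref{coul}, Lemma~\ref{lem:mixed} and the compactness in Proposition~\ref{prop:core}. For (iii), recall that weakly convergent sequences in $L^1$ are equi-integrable. So $\chi,\theta,h$ converge uniformly on $[t_1,\infty]$. The solutions of the core equation converge uniformly as well, by the Arzel\`a-Ascoli theorem and uniqueness, since that equation is affine in $k$. All objects in (iii) depend continuously on these positions and velocities. Lemma~\ref{lem:fix} yields a fixed point.

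\textbf{Step 3 (the defects vanish).} At the fixed point, $W$ and $Z$ agree on $[t_1,t_*]$. By Proposition~\ref{prop:core}, the first three defects are
\[
 \mu-\frac{1+\ell_0^2/4}\mu+o(1),\qquad y_0-\frac{\tau_*\ell_0}2+o(1),\qquad(1+o(1))\frac G2-\gamma .
\]
As $\tau_*\ell_0\le2$, they have the required signs at the ends of the parameter intervals, and hence vanish. So $W$ starts with $y=0$ and $v_x=0$, and
\[
 \mu^2=1+\frac{\ell_0^2}4+o(1),\qquad\tau_*=\mu^{-2}+o(1),\qquad2h(t_*)=(1+o(1))\frac{4\ell_0}{4+\ell_0^2}.
\]

We claim that $h$ changes by $o(\ell_0)$ between $t_*$ and $t_3$. Recall $\dd h=-s\,\dd\theta$. The forces of $SZ$ contribute $O(\Gamma^{-5/2})$. For the force of $SW$ we use \eqref{mix2} and $\int|\dd\vv|\lesssim\Gamma^{1/4}$. The rapidity $\chi$ varies by $O(\Gamma^{-7/4})$ on $[t_*,t_2]$. So the contribution is $O(\Gamma^{-7/4})$ plus $O(1/\Gamma)$ times the net change of $v_y/(1+v_x)$ along $W$ between time $0$ and a time of order $\Gamma^{19/10}$. This change is $O(\ell_0+1/\Gamma)$ by Proposition~\ref{prop:core}~c) and d). Since $\ell_0\ge\Gamma^{-3/2}$, the claim follows, and
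\begin{equation}\label{hb}
 2h(t_3)=(1+o(1))\frac{4\ell_0}{4+\ell_0^2}.
\end{equation}
The fraction equals $1$ at $\ell_0=2$. It is at most $(2\gamma)^{-3/2}$ at $\ell_0=\Gamma^{-3/2}$ and at most $\delta/2$ at $\ell_0=\ell_1$. So the last defect vanishes too.

\textbf{Step 4 (the solution).} Let the first world line be the union of $W\cup Z$ and its image under $T$, and let the second be the image of the first under $S$. Because $y=v_x=0$ at $t=0$, they are $C^1$. They are disjoint since $x\gtrsim1+|t|$ on the first one.

The part $t\le0$ of the second world line is $I(W\cup Z)$. Its links to $W$ are the links $(z,\tilde z)$ and their images under $I$. So the core equation is exactly \eqref{FST} on $W$, the external force being the advanced force of $SZ$. For $t>t_*$ the retarded point has positive time, and \eqref{FST} holds by the definition of the map. By symmetry, \eqref{FST} holds almost everywhere on both world lines.

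It remains to verify \eqref{pos}. By Lemmata~\ref{lem:fast} and \ref{lem:mixed}, every link that does not strictly cross $t=0$ has $c_n=o(1)$. A ladder contains at most one crossing link, say the one with index $0$. It is a link $(z,\tilde z)$ up to symmetry, so $1-c_0\gtrsim\min(D,1)$. By Lemma~\ref{lem:mixed} and Proposition~\ref{prop:core}~e), its neighbors satisfy
\[
 c_{\pm1}^2\lesssim\Gamma^{-3}(1+w^2)^{-1}\lesssim\Gamma^{-3/2}(1-c_0).
\]
Now \eqref{pos} follows from $2c_1x_1x_2\le2c_1^2x_1^2+\frac12x_2^2$, the corresponding inequality for $c_{-1}$, and $2x_nx_{n+1}\le x_n^2+x_{n+1}^2$ for all other $n$. Lemma~\ref{lem:reg} applies, and since $\int\dd\nu<\infty$ we have a scattering solution. This proves a).

The deflection angle is $\pi-2|\theta(\infty)|=\pi-O(1/\gamma)$. By Step 5 of the proof of Proposition~\ref{prop:core}, in particular \eqref{null}, $W$ has the following shape on bounded time intervals, up to $o(1)$. It starts at the position $(1/\mu,0)$ and moves with velocity $(0,v)$, $v=\ell_0/(2\mu)$, until $t=1/\mu$. Then it follows the line $x=t$, $y=y_0$. We have $1/\mu=\sqrt{1-v^2}+o(1)$, and \eqref{hb} says $b=2v\sqrt{1-v^2}+o(1)$. The two ranges of $\ell_0$ thus give $v=v_\pm+o(1)$. Together with $x\gtrsim1+|t|$, this proves b). Statement c) follows from Proposition~\ref{prop:core}~e) and $\ell_0\lesssim b$.
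\end{proof}

\section{Proof of Theorem~\ref{thm:ex}}

For impact parameters bounded away from zero no core is needed, because the whole trajectory can be taken to be fast.

\begin{proposition}\label{prop:forward}
For every $\delta>0$ and all data with $b\ge\delta$ and $\gamma\ge\gamma_0(\delta)$, there is a scattering solution with deflection angle $O(1/\gamma)$.
\end{proposition}
\begin{proof}
We measure lengths and times in units of $b$. This multiplies the forces by $1/b\le1/\delta$. Let $K=\max(1,8C_0/\delta)$, with $C_0$ from Lemma~\ref{lem:fast}. The parameters are $h_0\in[\frac14,\frac34]$ and $e^{\chi(0)}\in[\frac12\Gamma,2\Gamma]$, and the unknown function is
\[
 k=2K^{-1}\Gamma^{1/2}\big(\dot\chi,(t+\Gamma^{1/2})\dot\theta\big)\qquad\text{on }[0,\infty[ .
\]
We start from $\q(0)=(0,h_0)$, $\theta(0)=0$ and extend the world line to negative times by $I$. For $k\in\mathcal B$ this gives a fast trajectory of type (A).

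Define $\Phi$ by the contributions of the retarded and the advanced force of $(t,-\q(t))$. By Lemma~\ref{lem:fast}, $\|k_0\|_1\le4C_0/(K\delta)\le\frac12$ and $\|M_i\|_\infty=O(\Gamma^{-1/2})$. The $\varphi_i$ are the three monotone branches of $t\mapsto|t'|$. Condition (ii) of Lemma~\ref{lem:fix} follows from \eqref{rho} and \eqref{coul}, and (iii) holds as before.

In the new units $r_0\ge1$. Since $|\q|<1$ for $0\le t\le\frac15$ and $s>0$ afterwards, $t_3$ is well defined and depends continuously on the trajectory. We use the defects
\[
 2h(t_3)-1=2h_0-1+o(1),\qquad\cosh\chi(t_3)-\gamma=\tfrac12(1+o(1))e^{\chi(0)}-\gamma .
\]
They have the required signs, so they vanish at a fixed point. By symmetry, \eqref{FST} then holds almost everywhere on both world lines. In the original units, \eqref{rho} gives $c_n\lesssim1/\Gamma$ for all links, so Lemma~\ref{lem:reg} applies. The deflection angle is $2|\theta(\infty)|=O(1/\gamma)$.
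\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Take $\delta=\frac14$. Theorem~\ref{thm:back} covers $\gamma^{-3/2}\le b\le\frac34$, and Proposition~\ref{prop:forward} covers $b\ge\frac14$.
\end{proof}

\section{Proof of Theorem~\ref{thm:non}}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
For $\delta\le b\le1-\delta$, Theorem~\ref{thm:back} and Proposition~\ref{prop:forward} provide three solutions with the given data. The one from Proposition~\ref{prop:forward} differs from $\q_\pm$ in its deflection angle. The minimal distances of $\q_-$ and $\q_+$ differ by $2(v_+-v_-)+o(1)=2\sqrt{1-b}+o(1)$, which is positive for large $\gamma$. Both quantities are invariant under rotations and time translations.
\end{proof}

\end{document}
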